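\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\eps}{\epsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cl}{\operatorname{cl}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Persistence of contracting Lorenz attractors]{Persistence and physical measures for contracting Lorenz attractors without a gap condition on the eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
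Rovella proved in 1993 that contracting Lorenz attractors, although not robust, persist in the sense of measure. His proof requires a wide gap between the stable eigenvalues of the equilibrium, which makes the stable foliation of the return map $C^3$.

We remove the gap condition, in every dimension $d\ge3$ and with resonances allowed. In any transversal one-parameter family through a contracting Lorenz flow of Misiurewicz type, the initial parameter is a density point of parameters with a chaotic attractor that contains the equilibrium and carries a unique physical measure. The stable foliation need not be $C^2$. The main step is a theorem of Jakobson type for families of Lorenz maps that are only $C^{1+\alpha}$.
\end{abstract}

\maketitle

\section{Introduction}

The geometric Lorenz attractor~\cite{ABS,GW} contains an equilibrium with eigenvalues $\lambda^{ss}<\lambda^s<0<\lambda^u$ such that $\lambda^u+\lambda^s>0$. Reversing the last inequality leads to the \emph{contracting} Lorenz attractor~\cite{ACT,Rovella}. The associated interval map then has derivative zero at its discontinuity, and small perturbations create periodic sinks. Rovella~\cite{Rovella} showed that the attractor nevertheless survives for a set of parameters of positive measure, and Metzger~\cite{Metzger} constructed its physical measure.

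Set $s=-\lambda^s/\lambda^u$ and $r=-\lambda^{ss}/\lambda^u$. The geometry of the model only calls for $r>s>1$, but Rovella assumes that
\begin{equation}\label{eq:gap}
r>s+3 .
\end{equation}
This provides a $C^3$ stable foliation for the return maps of nearby flows, and hence quotient maps smooth enough for the method of Benedicks \& Carleson~\cite{BC}. Later work on the creation and the statistics of these attractors, such as~\cite{AK,AS,Araujo,ACPP,Ji,MPS}, likewise starts from Rovella's flows or from a smooth one-dimensional model. The obstacle is real: when $r<s+1$, the foliation is typically not even $C^2$ (Remark~\ref{rmk:notC2}).

\subsubsection*{Main results}
We show that no condition of the type~\eqref{eq:gap} is needed. Consider a flow in dimension $d\ge3$ with an equilibrium that has one unstable direction, a simple real leading stable eigenvalue, and $\lambda^u+\lambda^s<0$. Assume that the return map satisfies a cone condition. Then the quotient maps of nearby flows form a $C^{1+\alpha}$ family (Corollary~\ref{cor:f}).

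Assume further that the initial quotient map is of Misiurewicz type and that the family is transversal. Our main result, Theorem~\ref{thm:main}, gives a set of parameters, of density one at the initial parameter, with the following properties. Both separatrices satisfy the Collet--Eckmann condition, all periodic orbits in the attracting set are saddles, and there is a unique physical measure. This measure has a positive Lyapunov exponent and its support contains the equilibrium. Under the usual locally eventually onto hypothesis, the support is the whole attracting set, which is therefore a transitive attractor.

We work with $C^\infty$ families. We do not address the other half of Rovella's theorem, on the density of flows with sinks.

\subsubsection*{Example}
For any $r>s>1$, the usual geometric construction gives a flow whose return map is, up to rescaling,
\[
F(x,y)=\big(\sgn(x)(b|x|^s-1),\ \kappa_0 y|x|^r+\tfrac12\sgn x\big),
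\]
with $1<b<2$ and $\kappa_0>0$ small. Choose $b$ so that the orbit of $1$ under the first component lands on a repelling periodic orbit. By Singer's theorem~\cite{MvS} all periodic orbits of that component are then repelling, and Theorem~\ref{thm:main} applies; see Remarks~\ref{rmk:skew} and~\ref{rmk:trans} and Proposition~\ref{prop:S}. To our knowledge, the conclusion is new for these examples when $r<s+1$.

\subsubsection*{Earlier work and techniques}
For singular hyperbolic attractors, Ara\'ujo \& Melbourne~\cite{AM} showed that a $C^{1+\alpha}$ one-dimensional quotient exists without any bunching condition, and used it to obtain physical measures. Their quotient is uniformly expanding. Here the quotient has a critical point and must also be differentiated with respect to the parameter. We obtain it by adapting the invariant section argument of~\cite{HPS}.

The proofs of Jakobson's theorem~\cite{Jakobson} known to us assume at least two derivatives. We use the bound periods of~\cite{BC}, together with distortion sums and essential returns in the manner of Tsujii~\cite{Tsujii} and Gao \& Shen~\cite{GS}. The distortion sum is replaced by an $\ell^\alpha$ sum, and a single covering estimate (Lemma~\ref{lem:cover}) serves in both parameter space and phase space. The invariant density is constructed by the method of hyperbolic times~\cite{ABV} and lifted to the flow as in~\cite{APPV}.

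\medskip
Section~\ref{sec:flow} defines the class of flows, and Section~\ref{sec:fol} constructs the quotient family. The main theorem is stated in Section~\ref{sec:main}. Sections~\ref{sec:exp} and~\ref{sec:par} contain the one-dimensional estimates and the parameter exclusion. The proof is completed in Section~\ref{sec:phys}.

\subsubsection*{Notation}
The letters $C$ and $c$ denote positive constants that depend only on the family of flows and may change from line to line. In particular, they do not depend on the quantities $\eta,\delta,\eps$ chosen later. We write $A\asymp B$ if $cB\le A\le CB$. Covectors are written as rows.

\section{Contracting Lorenz flows}\label{sec:flow}

\begin{defn}\label{def:L}
A $C^\infty$ vector field $X_0$ on a manifold of dimension $d\ge3$ generates a \emph{contracting Lorenz flow} if the following conditions hold.

\smallskip\noindent(L1)
There is an equilibrium $\sigma$ with simple real eigenvalues $\lambda^s<0<\lambda^u$, all other eigenvalues have real part less than $\lambda^s$, and $s=-\lambda^s/\lambda^u>1$.

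\smallskip\noindent(L2)
There is an embedded cross-section $\Sigma=[-1-h,1+h]\times D$ with coordinates $(x,y)$, where $0<h<1$ and $D\subset\R^{d-2}$ is the closed ball of radius $h$ about $0$. Orbits starting in $\Gamma=\{x=0\}$ do not return to $\Sigma$, and converge to $\sigma$ tangentially to the $\lambda^s$ eigendirection. All other points of $\Sigma$ return, and both unstable separatrices of $\sigma$ meet $\Sigma$. Their first intersections with $\Sigma$, and the closure of the image of the first return map $F=(F^x,F^y)$, lie in $(-1+h,1-h)\times\Int D$.

\smallskip\noindent(L3)
There are $\kappa\in(0,1)$ and $c>0$ such that, for all $p=(x,y)\in\Sigma\setminus\Gamma$ and all covectors $u$ on $\R^{d-2}$ with $|u|\le1$,
\begin{equation}\label{eq:Phi}
(1,-u)\,DF(p)=J(p,u)\,\big(1,-\Phi(p,u)\big),
\end{equation}
where $|J|\ge c|x|^{s-1}$, $|\Phi|\le\kappa$ and $\|\partial_yF^y+\partial_xF^y\,\Phi\|\le\kappa$.
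\end{defn}

Condition (L3) says that hyperplanes $dx=u\,dy$ with $|u|\le1$ pull back to hyperplanes of slope at most $\kappa$, and that $DF$ contracts the latter.

\begin{rmk}\label{rmk:skew}
Let $F(x,y)=(f(x),g(x,y))$, where $|f'|\asymp|x|^{s-1}$, $|\partial_xg|\le C|f'|$, and $\|\partial_yg\|\le\kappa'\min\{1,|f'|\}$ for some $\kappa'<1$. Then (L3) holds once $y$ is multiplied by a sufficiently small constant. For the example in the introduction, this requires only $r>s$ and $\kappa_0$ small.
\end{rmk}

Now let $X_a$, $|a|\le a_0$, be a $C^\infty$ family through $X_0$, with flows $Z^a_t$. We decrease $a_0$ whenever necessary. The equilibrium $\sigma_a$ and the exponent $s(a)>1$ depend smoothly on $a$. Moving $\Sigma$ and its coordinates slightly with $a$, we keep $\Gamma=\{x=0\}$ in the stable manifold of $\sigma_a$. Then (L2) persists. Write $F_a$ for the return map and set
\[
\Lambda_a=\bigcap_{T>0}\Cl\bigcup_{t\ge T}Z^a_t(\Sigma).
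\]
Every orbit starting near $\Lambda_a$ either meets $\Int\Sigma$ or converges to $\sigma_a$. The return time $\tau$ is continuous off $\Gamma$, and $c\le\tau\le C(1+|\log|x||)$.

We use Shilnikov's expansion of the passage near a saddle with one unstable direction and a simple real leading stable eigenvalue~\cite[Section~13.8]{SSTC}. It requires no nonresonance conditions. There are local coordinates $(x,y,z)$, of any prescribed finite smoothness jointly with $a$, in which the stable manifold is $\{x=0\}$, the leading stable direction is the $z$-axis, and the passage from $\{z=1\}$ to $\{x=\pm1\}$ is
\[
(x,y)\mapsto(\bar z,\bar y)=|x|^{s(a)}\big((1,0)+R(x,y,a)\big).
\]
Here, for some $\gamma\in(0,1)$,
\begin{equation}\label{eq:R}
|\partial_x^i\partial_{(y,a)}^jR|\le C|x|^{\gamma-i}\qquad\text{for } i+j\le3 .
\end{equation}
Composing with the regular transitions from and to $\Sigma$, we obtain
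\begin{equation}\label{eq:NF}
F_a(p)=\hat v_\pm(a)+|x|^{s(a)}\big(e(p,a)\,w_\pm(a)+R(p,a)\big),\qquad \pm x>0,
\end{equation}
with a new remainder $R$ satisfying~\eqref{eq:R}. The vectors $\hat v_\pm,w_\pm$ and the scalar function $e>0$ are $C^3$, and $e$ is the same on both sides of $\Gamma$.

Write $P=(p,a)$ and $\bF(P)=(F_ap,a)$. By a \emph{half} we mean one of the two compact subsets of $\Sigma\times[-a_0,a_0]$ given by $\pm x\ge0$. Define $J(P,u)$ and $\Phi(P,u)$ by~\eqref{eq:Phi} with $F_a$ in place of $F$.

\begin{lemma}\label{lem:Phi}
There is $\beta>0$ such that, on each half and for $|u|\le1$, the maps $\bF$ and $\Phi$ extend to $C^{1+\beta}$ maps, and $J/|x|^{s(a)-1}$ extends to a nonvanishing $C^\beta$ function. On $\Gamma$ we have $\Phi=0$ and $\partial_u\Phi=0$, while $\partial_P\Phi$ depends neither on $u$ nor on the half. After slightly increasing $\kappa$, condition \emph{(L3)} holds for all $|a|\le a_0$.
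\end{lemma}

\begin{proof}
The statement on $\bF$ follows from~\eqref{eq:NF}, since $s>1$. With $K=ew_\pm+R$, we have
\[
\partial_xF_a=x^{-1}|x|^{s(a)}B,\quad \partial_yF_a=|x|^{s(a)}B',\qquad B=s(a)K+x\partial_xK,\quad B'=\partial_yK.
\]
A function that is $O(|x|^\gamma)$ and has gradient $O(|x|^{\gamma-1})$ is $C^\gamma$. Hence, by~\eqref{eq:R}, the functions $B,B'$ and their images under $x\partial_x$, $\partial_y$, $\partial_a$ are H\"older on each half, and the images under $x\partial_x$ vanish on $\Gamma$. By (L3), $(1,-u)B$ is bounded away from zero for $a=0$, and so also for small $a$. Therefore
\[
\Phi=x\Psi,\qquad \Psi=-\frac{(1,-u)B'}{(1,-u)B},\qquad \Psi|_\Gamma=-\frac{\partial_ye}{s(a)\,e}.
\]
The statements on $J$ and $\Phi$ follow. The last assertion holds by continuity on the compact halves.
\end{proof}

\section{The stable foliation and the quotient family}\label{sec:fol}

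\begin{thm}\label{thm:fol}
For some $\alpha>0$ there is a $C^{1+\alpha}$ function $\phi$ on $\Sigma\times[-a_0,a_0]$ such that $|\phi|\le\kappa$, $\phi=0$ on $\Gamma$, and $\phi(P)=\Phi(P,\phi(\bF P))$ off $\Gamma$. For each $a$, the hyperplane field $dx=\phi\,dy$ is integrable.
\end{thm}

\begin{proof}
Let $\phi_0=0$. Define $\phi_{n+1}(P)=\Phi(P,\phi_n(\bF P))$ off $\Gamma$ and $\phi_{n+1}=0$ on $\Gamma$. By Lemma~\ref{lem:Phi} and induction, $\phi_n$ is $C^1$ on each half and the two derivatives agree on $\Gamma$. So $\phi_n$ is $C^1$.

The projective map $\Phi(P,\cdot)$ sends the unit ball into the ball of radius $\kappa$, so it contracts the Hilbert metric of the unit ball by the factor $\kappa$. On the smaller ball this metric is equivalent to the Euclidean one. Hence $\phi_n$ converges uniformly to a solution $\phi$.

To estimate derivatives, consider an orbit $P_0,\dots,P_n$ of $\bF$ and covectors $u_k=\Phi(P_k,u_{k+1})$ with $|u_n|\le\kappa$. Let $Q_{k,n}$ be the derivative of $u_k$ with respect to $u_n$, and let $J_{k,n}=\prod_{j=k}^{n-1}J(P_j,u_{j+1})$. Differentiating~\eqref{eq:Phi} gives
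\[
\partial_u\Phi\,[\dot u]=J^{-1}\dot u\,(\partial_yF^y+\partial_xF^y\,\Phi).
\]
From this and from the Hilbert metric, respectively,
\[
\|Q_{k,n}\|\le\kappa^{n-k}|J_{k,n}|^{-1},\qquad \|Q_{0,k}\|\le C\kappa^k .
\]
Next, $(1,-u_n)DF_a^{n-k}(P_k)=J_{k,n}(1,-u_k)$. As a function of $u_n$, the number $J_{k,n}$ is affine and has no zero on the unit ball. Its maximum modulus there is thus at most $2/(1-\kappa)$ times its modulus at any point with $|u_n|\le\kappa$. Consequently $\|DF_a^{n-k}(P_k)\|\le C|J_{k,n}|$. Since $\partial_aF_a$ is bounded, the chain rule gives $\|D\bF^n(P_0)\|\le C\sum_{k=0}^n|J_{k,n}|$. Therefore
\begin{equation}\label{eq:bunch}
\|Q_{0,n}\|\,\|D\bF^n(P_0)\|\le C\sum_{k=0}^n\|Q_{0,k}\|\,\|Q_{k,n}\|\,|J_{k,n}|\le C(n+1)\kappa^n .
\end{equation}

Now $D\phi_{n+1}=\omega_n+\cM_nD\phi_n$, where
\[
\omega_n(P)=\partial_P\Phi(P,\phi_n(\bF P)),\qquad
(\cM_n\omega)(P)=\partial_u\Phi(P,\phi_n(\bF P))\,\omega(\bF P)\,D\bF(P),
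\]
and $\cM_n\omega=0$ on $\Gamma$. Define $\omega_\infty$ and $\cM$ in the same way using $\phi$. Then
\[
D\phi_n=\sum_{k=0}^{n-1}\cM_{n-1}\cdots\cM_{n-k}\,\omega_{n-k-1}.
\]
By~\eqref{eq:bunch}, the $k$th term is bounded by $C(k+1)\kappa^k$. It converges uniformly to $\cM^k\omega_\infty$ as $n\to\infty$. Hence $\phi$ is $C^1$ and $D\phi=\sum_k\cM^k\omega_\infty$.

In particular $\phi$ is Lipschitz. By Lemma~\ref{lem:Phi}, $\omega_\infty$ is $C^\beta$ and $\cM$ is a bounded operator on $C^\beta$, because the functions involved are $C^\beta$ on each half and agree on $\Gamma$. So the $C^\beta$ norms of $\cM^k\omega_\infty$ grow at most exponentially, while their sup norms decay exponentially. By interpolation, the series converges in $C^\alpha$ for small $\alpha>0$.

Finally, the Frobenius condition for $dx-\phi_n\,dy$ passes from $n$ to $n+1$, by pullback off $\Gamma$ and by continuity on $\Gamma$. It is preserved under $C^1$ limits.
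\end{proof}

Let $I=[-1,1]$. Since $|\phi|\le1$, the leaves through $I\times\{0\}$ are graphs over $D$. Their union $\Sigma_a$ contains the image of $F_a$, by (L2). Let $\pi_a:\Sigma_a\to I$ be the projection along leaves. It is computed by integrating $dx=\phi\,dy$ along radii of $D$, so it is jointly $C^{1+\alpha}$ and $\partial_x\pi_a>0$. Since $\Gamma$ is a leaf, $|\pi_a(x,y)|\asymp|x|$. By (L3), $F_a$ maps each leaf other than $\Gamma$ into a leaf, contracting $y$-distances by $\kappa$. Define
\[
f_a:I\setminus\{0\}\to(-1,1),\qquad f_a(x)=\pi_a(F_a(x,0)),
\]
so that $\pi_a\circ F_a=f_a\circ\pi_a$. The \emph{critical values} are $v_\pm(a)=f_a(0\pm)$.

\begin{cor}\label{cor:f}
On each of the rectangles $\{0\le\pm x\le1,\ |a|\le a_0\}$, the function $f_a(x)$ extends to a $C^1$ function of $(x,a)$, and
\[
|Df_a(x)|=|x|^{s(a)-1}e^{b(x,a)},
\]
where $b$ is $C^\alpha$ for some $\alpha\in(0,1)$.
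\end{cor}

\begin{proof}
We have $D\pi_a=\partial_x\pi_a\cdot(1,-\phi)$. So $Df_a(x)=\partial_x\pi_a(F_ap)\,J(P,\phi(\bF P))$ with $p=(x,0)$. Apply Lemma~\ref{lem:Phi} and Theorem~\ref{thm:fol}.
\end{proof}

\begin{rmk}\label{rmk:notC2}
The foliation is in general not $C^2$. Take $d=3$ and a flow that is linear near $\sigma$, so that $F(x,y)=g_\pm(|x|^s,y|x|^r)$ with $g_\pm$ smooth. The formula for $\Psi$ gives $\phi=(K_\pm+o(1))\,x|x|^{r-s}$ as $x\to0\pm$. Here $K_\pm=0$ only if $\partial_2g_\pm(0)$ is tangent to the leaf through $g_\pm(0)$. The holonomy from $\{y=0\}$ to $\{y=h\}$ is then $x\mapsto x+(hK_\pm+o(1))\,x|x|^{r-s}$. This is not $C^2$ if $K_\pm\ne0$ and $r<s+1$.
\end{rmk}

\section{Misiurewicz flows and the main theorem}\label{sec:main}

\begin{defn}
The map $f_0$ is \emph{Misiurewicz} if there are $\delta_0,c,\lambda_0>0$ such that, with $U=(-\delta_0,\delta_0)$:
\begin{itemize}
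\item[(M1)] $|f_0^k(v_\pm(0))|\ge4\delta_0$ for all $k\ge0$;
\item[(M2)] $|Df_0^n(x)|\ge ce^{\lambda_0n}$ whenever $f_0^nx\in U$, and also whenever $f_0^kx\notin U$ for all $0\le k<n$.
\end{itemize}
In this case the series
\[
\Theta_\pm=v_\pm'(0)+\sum_{j\ge1}\frac{\partial_af_a\big(f_0^{j-1}v_\pm(0)\big)\big|_{a=0}}{Df_0^j(v_\pm(0))}
\]
converge. The family is \emph{transversal} if $\Theta_+\ne0$ and $\Theta_-\ne0$.
\end{defn}

\begin{rmk}\label{rmk:core}
Suppose that $f_0$ has increasing branches, satisfies (M1), and has only repelling periodic orbits. (The last property follows from (M2).) Since $f_0(1)<1$, the largest fixed point in $(0,1]$ could not be repelling, so there is none. Hence $f_0(x)\le x-c$ on $(0,1]$, and similarly $f_0(x)\ge x+c$ on $[-1,0)$. These inequalities persist for small $a$. It follows that the interval $[v_+(a),v_-(a)]$ is invariant under $f_a$, and that every orbit enters it within a bounded time.
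\end{rmk}

A map $f_0$ with increasing branches is called \emph{locally eventually onto} if the forward images of every open interval cover $(v_+(0),v_-(0))$.

\begin{thm}\label{thm:main}
Let $X_a$ be a $C^\infty$ one-parameter family such that $X_0$ generates a contracting Lorenz flow. Suppose that $f_0$ is Misiurewicz and that the family is transversal. Then there are $\lambda>0$ and a Borel set $E$ of parameters with
\[
\lim_{\eps\to0}\frac{\Leb(E\cap[-\eps,\eps])}{2\eps}=1,
\]
such that the following hold for all $a\in E$.
\begin{itemize}
\item[(a)] $|Df_a^n(v_\pm(a))|\ge ce^{\lambda n/2}$ for all $n\ge0$.
\item[(b)] Every periodic orbit in $\Lambda_a$ is hyperbolic of saddle type.
\item[(c)] There is an ergodic $Z^a_t$-invariant probability measure $\mu_a$ whose basin contains Lebesgue almost every point of a neighborhood of $\Lambda_a$. It has a positive Lyapunov exponent, and its support contains $\sigma_a$ and both unstable separatrices.
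\item[(d)] If $f_0$ has increasing branches and is locally eventually onto, then $\supp\mu_a=\Lambda_a$. In particular, $\Lambda_a$ is transitive.
\end{itemize}
\end{thm}

\begin{rmk}\label{rmk:trans}
Transversal families through $X_0$ always exist. Perturb $X_0$ in two small flow boxes around the separatrices, before they first reach $\Sigma$. This changes $F$ only near $\Gamma$. By (M1), the leaves over the critical orbits are unaffected, so $\Theta_\pm=v_\pm'(0)$. These two numbers can be prescribed freely.
\end{rmk}

The next result shows that (M2) holds under the hypotheses customarily placed on the unperturbed model. The argument is standard.

\begin{prop}\label{prop:S}
Suppose that $f_0$ has increasing $C^3$ branches with negative Schwarzian derivative, satisfies \emph{(M1)}, and has only repelling periodic orbits. Then $f_0$ is Misiurewicz.
\end{prop}

\begin{proof}
By Remark~\ref{rmk:core}, it suffices to consider $x\in[v_+,v_-]$. Ma\~n\'e's theorem~\cite[Section~III.5]{MvS} states that, for a $C^2$ interval map, derivatives grow uniformly exponentially along orbit segments that avoid a neighborhood of the critical set, provided all periodic orbits avoiding that neighborhood are repelling. After modifying $f_0$ near $0$, this applies to the segments avoiding $(-\delta',\delta')$, for any fixed $\delta'>0$. In particular, the second part of (M2) holds.

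Suppose that $f_0^nx\in U$ with $n\ge1$. Let $W\subset[v_+,v_-]$ be the largest open interval about $x$ on which $f_0^n$ is continuous. The endpoints of $f_0^nW$ lie on the critical orbits, so $f_0^nW\supset(-4\delta_0,4\delta_0)$. By the Koebe principle~\cite[Section~IV.1]{MvS}, $f_0^n$ has uniformly bounded distortion on the part of $W$ that maps onto $(-2\delta_0,2\delta_0)$. Since $0\notin W$, this gives $|Df_0^n(x)|\ge c/|x|$.

Fix $\delta'\le\delta_0$ with $c/\delta'\ge2$. If also $|x|<\delta'$ and $|f_0^kx|\ge\delta'$ for $0<k<n$, then $|Df_0^n(x)|\ge c|x|^{s-1}e^{\lambda'n}$ for some $\lambda'>0$. Combining the two bounds,
\[
|Df_0^n(x)|\ge\max\{2,\ ce^{\lambda'n/s}\}\ge e^{\lambda_0n}
\]
for small $\lambda_0>0$. Cutting an orbit at its visits to $(-\delta',\delta')$ now yields the first part of (M2).
\end{proof}

\section{Distortion and expansion}\label{sec:exp}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. We write $f=f_a$, $x_k=f^kx$ and $S=\max s(a)$. Corollary~\ref{cor:f} gives $|f(x)-v_\pm|\asymp|x|^{s(a)}$ for $\pm x>0$. It also gives
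\begin{equation}\label{eq:one}
\Big|\log\frac{|Df_{a'}(x')|}{|Df_a(x)|}\Big|\le C\Big(\frac{|x'-x|}{|x|}\Big)^\alpha+C\Big(\frac{|a'-a|}{|x|}\Big)^\alpha\qquad\text{if } |x'-x|\le\tfrac12|x|.
\end{equation}
When $x_0,\dots,x_{n-1}\ne0$, define
\[
A(x,n)=\bigg(\sum_{k=0}^{n-1}\Big(\frac{|Df^k(x)|}{|x_k|}\Big)^\alpha\bigg)^{1/\alpha},\qquad W(x,n)=\frac{A(x,n)}{|Df^n(x)|}.
\]
Then $A(x,0)=0$, $A(x,n)\ge1$ for $n\ge1$, and
\begin{equation}\label{eq:W}
W(x,n+q)^\alpha=\Big(\frac{W(x,n)}{|Df^q(x_n)|}\Big)^\alpha+W(x_n,q)^\alpha .
\end{equation}
By the next lemma, $f^n$ has bounded distortion on an interval about $x$ of length comparable to $1/A(x,n)$. The image of that interval has length comparable to $1/W(x,n)$.

\begin{lemma}\label{lem:dist}
There is $\theta\in(0,\frac14)$ with the following property. If $y\in I$ and $|y-x|A(x,n)\le\theta$, then $f^n$ is a diffeomorphism on the interval between $x$ and $y$, and
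\[
\tfrac12\le\frac{|Df^k(y)|}{|Df^k(x)|}\le2\quad(k\le n),\qquad |y_k-x_k|\le\tfrac12|x_k|\quad(k<n).
\]
\end{lemma}

\begin{proof}
Let $k\le n$, and suppose that the derivative bound holds for all such $y$ and all $j<k$. Then $|y_j-x_j|\le2|y-x||Df^j(x)|\le2\theta|x_j|$ for $j<k$. Summing~\eqref{eq:one} over $j<k$ bounds the logarithm of the $k$th ratio by $C(2\theta)^\alpha$. This is less than $\log2$ for small $\theta$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $n\ge1$ and $f_0^nx\in U$, then $|Df_0^n(x)|\ge c\,e^{\lambda_0n/2}|x|^{-1/2}$.
\end{lemma}

\begin{proof}
Let $v=v_\pm(0)$ according to the sign of $x$. By (M1) and (M2), $A(v,p)\to\infty$ and $A(v,p+1)\le C|Df_0^p(v)|$. Take the largest $p\ge0$ with $|x_1-v|A(v,p)\le\theta$. By Lemma~\ref{lem:dist}, the points $x_1,\dots,x_p$ lie outside $U$, so $n\ge p+1$. Moreover,
\[
|Df_0^{p+1}(x)|\ge c|x|^{s-1}A(v,p+1)\ge c|x|^{-1}.
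\]
Applying (M2) to the rest of the orbit gives $|Df_0^n(x)|\ge c|x|^{-1}$. Take the geometric mean of this bound and (M2).
\end{proof}

Set $\lambda=\lambda_0/4$. For small $\delta\in(0,\delta_0/2)$, call $k$ a \emph{visit} of $x$ if $|x_k|<\delta$, and call $\log(1/|x_k|)$ its \emph{depth}. Let $H_n(x)$ be the sum of the depths of the visits $k<n$. We put $H_n(x)=\infty$ if the orbit hits $0$ before time $n$.

\begin{lemma}\label{lem:out}
For each sufficiently small $\delta$ there are $a_\delta,c_\delta\in(0,1)$ such that the following hold for $|a|\le a_\delta$.
\begin{itemize}
\item[(a)] If $n\ge0$ is the first visit of $x$, then $|Df^n(x)|\ge ce^{\lambda n}$ and $W(x,n)\le C\delta^{-1/2}$.
\item[(b)] Whenever $H_n(x)<\infty$, we have $|Df^n(x)|\ge c_\delta\, e^{\lambda n-SH_n(x)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider an $f_0$-orbit segment of length $T$ that avoids $(-\delta/2,\delta/2)$. Splitting it at its last point in $U$ and using (M2), we see that its derivative is at least $c\delta^{S-1}e^{\lambda_0T}$. Fix $T$ so that this exceeds $2e^{2\lambda T}$. By uniform continuity, for small $a$ every $f_a$-orbit segment of length $T$ without visits has derivative at least $e^{2\lambda T}$. Hence
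\begin{equation}\label{eq:out}
|Df^n(x)|\ge c_\delta e^{2\lambda n}\qquad\text{if there is no visit before time $n$.}
\end{equation}

If $n\ge1$ is the first visit, we claim that
\begin{equation}\label{eq:entry}
|Df^n(x)|\ge ce^{\lambda n}|x|^{-1/2}.
\end{equation}
This follows from~\eqref{eq:out} when $c_\delta e^{\lambda n}\ge\delta^{-1/2}$. For the finitely many remaining $n$, it follows from Lemma~\ref{lem:zero} by uniform continuity, after decreasing $a_\delta$. Applying~\eqref{eq:entry} to each $x_k$ with $k<n$ gives $|x_k||Df^{n-k}(x_k)|\ge c\delta^{1/2}e^{\lambda(n-k)}$. Part (a) follows.

For (b), cut the orbit at its visits. By (a), a visit $k$ together with the $q\ge0$ visit-free steps preceding it contributes a factor at least $ce^{\lambda(q+1)}|x_k|^{S-1}$. This is at least $e^{\lambda(q+1)}|x_k|^S$ for small $\delta$. Use~\eqref{eq:out} for the final segment.
\end{proof}

\section{Parameter exclusion}\label{sec:par}

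The remaining constants are chosen in the order $\eta,\delta,\eps$, each sufficiently small in terms of the previous ones. In particular $4(S+2)\eta\le\lambda$. Let $v$ denote either of $v_\pm$, and write
\[
\xi_k(a)=f_a^k(v(a)),\qquad d_k=|\xi_k|,\qquad D_k=|Df_a^k(v(a))|.
\]
Define
\[
E_n=\big\{a\in[-\eps,\eps]:H_{j+1}(v_\pm(a))\le\eta j\ \text{ for $0\le j\le n$ and both signs}\big\}.
\]
By continuity, there are integers $N=N(\eps)$, tending to infinity as $\eps\to0$, such that $d_k(a)\ge2\delta_0$ and $\frac12\le D_k(a)/D_k(0)\le2$ for $k\le N$ and $|a|\le\eps$. Thus $E_N=[-\eps,\eps]$. We take $\eps$ so small that $c_\delta\delta\ge e^{-\eta N}$.

\subsection{Growth along the critical orbits}

\begin{lemma}\label{lem:CE}
Let $a\in E_n$. For $p\le n+1$,
\begin{equation}\label{eq:CE}
D_p\ge ce^{\lambda p/2},\qquad \sum_{k<p}\log(1/d_k)\le C(p+1).
\end{equation}
For $p\le n$, we have $A(v,p+1)\le Ce^{(S+2)\eta p}D_p$.
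\end{lemma}

\begin{proof}
For $p\le N$, all the estimates follow from (M1), (M2) and the choice of $N$. Let $N<p\le n+1$ and $k\le p$. Lemma~\ref{lem:out}(b) gives
\[
D_p/D_k\ge c_\delta e^{\lambda(p-k)-S\eta p}.
\]
Taking $k=0$ proves the first estimate. The second follows because $D_p\le C^p\prod_{k<p}d_k^{s(a)-1}$. If $p\le n$, then also $d_k\ge\delta e^{-\eta p}$. Hence $D_k/d_k\le e^{-\lambda(p-k)+(S+2)\eta p}D_p$, and summing $\alpha$th powers gives the last estimate.
\end{proof}

\begin{lemma}\label{lem:pardist}
There is $\theta_1\in(0,\theta]$, depending only on the family, with the following property. Let $t\ge1$, $a\in E_{t-1}$ and $d_t(a)<\delta$, and put $\rho=\theta_1/A(v(a),t)$. Then $\rho\le|a|$, the function $\xi_t$ is $C^1$ on $[a-\rho,a+\rho]$, and on this interval
\[
D_t(a')\ge\tfrac12D_t(a),\qquad |\xi_t'(a')|\ge cD_t(a).
\]
\end{lemma}

\begin{proof}
By the chain rule, $\xi_k'(a')=Df_{a'}^k(v(a'))\,\Theta_k(a')$, where
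\[
\Theta_k(a')=v'(a')+\sum_{j=1}^k\frac{\partial_af_{a'}(\xi_{j-1}(a'))}{Df_{a'}^j(v(a'))}.
\]
We first show, by induction on $k\le t$, that for all $a'\in[-a_0,a_0]$ with $|a'-a|\le\rho$,
\begin{equation}\label{eq:ind}
\tfrac12\le D_k(a')/D_k(a)\le2,\qquad |\xi_k'(a')|\le KD_k(a).
\end{equation}
If the first inequality holds up to index $k$, then by~\eqref{eq:CE} the $j$th term of $\Theta_k(a')$ is at most $Ce^{-\lambda j/2}$. This gives the second inequality, with a constant $K$ independent of $\theta_1$.

Suppose that~\eqref{eq:ind} holds for all $j<k$. Then
\[
|\xi_j(a')-\xi_j(a)|\le K\rho D_j(a)\le K\theta_1d_j(a)\le\tfrac12d_j(a)
\]
for $j<k$, provided $\theta_1$ is small. Using~\eqref{eq:one} and $D_j(a)\ge c$, we obtain
\[
\Big|\log\frac{D_k(a')}{D_k(a)}\Big|\le C(K^\alpha+1)\rho^\alpha\sum_{j<k}\Big(\frac{D_j(a)}{d_j(a)}\Big)^\alpha\le C(K^\alpha+1)\theta_1^\alpha\le\log2 .
\]
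This proves~\eqref{eq:ind}.

If $\rho\ge|a|$, then $|\xi_t(0)-\xi_t(a)|\le K\rho D_t(a)\le K\theta_1\sup|Df_a|\le\delta_0$ for small $\theta_1$. This contradicts (M1). So $\rho\le|a|$, and hence $|a'|\le2\eps$. Also $t>N$, because $d_t(a)<\delta$. The terms of $\Theta_t(a')$ are dominated by a geometric series, and each converges to the corresponding term of $\Theta_\pm$ as $a'\to0$. Therefore $|\Theta_t(a')|\ge\frac12|\Theta_\pm|$ when $\eps$ is small.
\end{proof}

\subsection{Essential visits}

A visit $t$ of $x$, of depth $m$, is \emph{essential} if $W(x,t)\le e^{3m/4}$. Let $G_n(x)$ be the sum of the depths of the essential visits $t<n$. We show that these visits control the total depth, and then that they are rare.

\begin{prop}\label{prop:HG}
There is $C_1$, depending only on the family, such that $H_{n+1}(x)\le C_1G_{n+1}(x)$ whenever $a\in E_{n-1}$ and $x_0,\dots,x_n\ne0$.
\end{prop}

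\begin{proof}
We select a subsequence of the visits in $[0,n]$, called \emph{free}. The first visit is free. Given a free visit $t$ of depth $m$, put $y=x_t$ and let $v=v_\pm$ according to the sign of $y$. Let $p$ be the largest integer in $[0,n-t]$ with
\[
|y_1-v|\,A(v,p)\le\theta .
\]
The next free visit $t'$ is the first visit in $(t+p,n]$, if there is one.

By~\eqref{eq:CE} and $|y_1-v|\ge ce^{-Sm}$, we have $p\le C_0m$, with $C_0$ independent of $\eta$. We require that $(S+2)\eta C_0\le\frac14$. By Lemma~\ref{lem:dist} and~\eqref{eq:CE}, the visits in $(t,t+p]$ have total depth at most $\sum_{k<p}\log(2/d_k)\le Cm$. It therefore suffices to bound the total depth of the free visits.

Suppose that $t'$ exists. Then $p<n-t$, so maximality of $p$ and Lemma~\ref{lem:CE} give
\[
c|y|^{-s(a)}\le A(v,p+1)\le Ce^{m/4}D_p .
\]
Together with Lemma~\ref{lem:dist}, this yields
\begin{align*}
|Df^{p+1}(y)|&\ge c|y|^{s(a)-1}D_p\ge ce^{3m/4},\\
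W(y,p+1)^\alpha&\le\big(|y|\,|Df^{p+1}(y)|\big)^{-\alpha}+C\big(A(v,p)/D_p\big)^\alpha\le Ce^{\alpha m/4}.
\end{align*}
Apply Lemma~\ref{lem:out}(a) to the segment from time $t+p+1$ to time $t'$. Using~\eqref{eq:W} and $\delta^{-1/2}\le e^{m/2}$, we obtain
\begin{gather}
|Df^{t'-t}(x_t)|\ge ce^{3m/4}\ge2,\label{eq:free}\\
W(x,t')\le C\max\big\{e^{-3m/4}W(x,t),\ e^{m/2}\big\}.\notag
\end{gather}
Since $m>\log(1/\delta)$ is large, it follows that
\[
W(x,t')\le\begin{cases} e^{m}&\text{if $t$ is essential,}\\ e^{-m/5}\,W(x,t)&\text{otherwise.}\end{cases}
\]

The first visit is essential, by Lemma~\ref{lem:out}(a). Suppose that an essential free visit of depth $m$ is followed by consecutive inessential free visits $t_1<\dots<t_j$ of depths $m_1,\dots,m_j$. Then
\[
\tfrac34m_j<\log W(x,t_j)\le m-\tfrac15(m_1+\dots+m_{j-1}),
\]
so $m_1+\dots+m_j\le5m$. Hence the free visits have total depth at most $6G_{n+1}(x)$.
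\end{proof}

Set $\eta_1=\eta/(2C_1)$. Let $G_n^*(x)$ be the sum of the depths of the essential visits of $x$ in $[1,n]$.

\begin{lemma}\label{lem:cover}
For all $n\ge1$:
\begin{itemize}
\item[(a)] $\Leb\{a\in E_{n-1}:G_n^*(v(a))\ge\eta_1n\}\le4\eps\, e^{-\eta_1n/16}$.
\item[(b)] For each $|a|\le\eps$, we have $\Leb\{x\in I:G_n^*(x)\ge\eta_1n\}\le4e^{-\eta_1n/16}$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat both cases together. The variable $u$ stands for $a$ in (a) and for $x$ in (b). Write $x_t(u)$, $D_t(u)$ and $A_t(u)$ for the $t$th iterate of the initial point, the absolute value of the derivative of $f^t$ there, and the corresponding value of $A$. We discard the $u$ whose orbit hits $0$ by time $n$. They form a countable set; in case (a) this follows from Lemma~\ref{lem:pardist}.

If $t\in[1,n]$ is a visit, then Lemma~\ref{lem:pardist} or Lemma~\ref{lem:dist} shows that
\begin{equation}\label{eq:P}
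|x_t'(u')|\ge cD_t(u),\quad D_t(u')\ge\tfrac12D_t(u)\qquad\text{for } |u'-u|\le\theta_1/A_t(u),
\end{equation}
where $u'\in I$ in case (b). All the balls $B(u,\theta_1/A_t(u))$ lie in a fixed interval of length $\ell$, with $\ell=4\eps$ in case (a) and $\ell=4$ in case (b).

Fix times $1\le t_1<\dots<t_q\le n$ and integers $r_1,\dots,r_q$. Let $Y$ be the set of $u$ for which each $t_i$ is an essential visit with depth in $[r_i,r_i+1)$. Put $t_{q+1}=t_q+1$ and
\[
\rho_i(u)=\theta_1/A_{t_i}(u),\qquad V_i=\bigcup_{u\in Y}B(u,\rho_i(u)).
\]
Fix $i\le q$, and write $t=t_i$ and $r=r_i$. By the Vitali covering lemma, there are points $u_j\in Y$ such that the balls $B(u_j,\rho_i(u_j)/5)$ are disjoint and the balls $B(u_j,\rho_i(u_j))$ cover $Y$. Let $u\in Y$ lie in the $j$th covering ball. Then $|x_t(u)-x_t(u_j)|\le2e^{-r}$ and $\rho_{i+1}(u)\le|x_t(u)|/D_t(u)$. By~\eqref{eq:P}, and because $t$ is essential for $u_j$,
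\[
|u-u_j|+\rho_{i+1}(u)\le\frac{Ce^{-r}}{D_t(u_j)}\le Ce^{-r/4}\rho_i(u_j).
\]
Summing over $j$ gives $\Leb V_{i+1}\le Ce^{-r_i/4}\Leb V_i$. Hence
\[
\Leb Y\le\ell\prod_{i=1}^qCe^{-r_i/4}.
\]

It remains to sum over all choices of times and integers with $r_i\ge\log(1/\delta)-1$ and $\sum_i(r_i+1)\ge\eta_1n$. The sum is at most
\[
\ell e^{-\eta_1n/8}\Big(1+\sum_{r\ge\log(1/\delta)-1}Ce^{-r/8}\Big)^n\le\ell e^{-\eta_1n/8}(1+C\delta^{1/8})^n .
\]
This is at most $\ell e^{-\eta_1n/16}$ for small $\delta$.
\end{proof}

\subsection{The set of good parameters}

\begin{thm}\label{thm:E}
The set $E=\bigcap_nE_n$ has density one at $0$. For $a\in E$:
\begin{itemize}
\item[(a)] $|Df^n(v_\pm)|\ge ce^{\lambda n/2}$ for all $n\ge0$;
\item[(b)] all periodic orbits of $f$ are hyperbolic repelling;
\item[(c)] for almost every $x\in I$ and all large $n$, we have $H_n(x)\le\eta n$ and $|Df^n(x)|\ge c_\delta e^{\lambda n/2}$.
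\end{itemize}
\end{thm}

\begin{proof}
Let $a\in E_{n-1}\setminus E_n$. Then $H_{n+1}(v(a))>\eta n$ for one of the critical values, and time $0$ is not a visit. Apart from countably many $a$, Proposition~\ref{prop:HG} gives $G_n^*(v(a))\ge\eta_1n$. By Lemma~\ref{lem:cover}(a),
\[
\Leb([-\eps,\eps]\setminus E)\le8\eps\sum_{n>N(\eps)}e^{-\eta_1n/16}.
\]
Decreasing $\eps$, with $\eta$ and $\delta$ fixed, only intersects $E$ with a smaller interval. Since $N(\eps)\to\infty$, the set $E$ has density one at $0$.

Part (a) is~\eqref{eq:CE}. A periodic orbit without visits is repelling by~\eqref{eq:out}. For a periodic orbit with visits, the number of free visits in $[0,n]$ tends to infinity with $n$, since $p\le C_0m$. By~\eqref{eq:free} its derivatives are unbounded, which proves (b).

By Lemma~\ref{lem:cover}(b) and the Borel--Cantelli lemma, almost every $x$ satisfies $G_n^*(x)<\eta_1n$ for all large $n$. Part (c) now follows from Proposition~\ref{prop:HG} and Lemma~\ref{lem:out}(b).
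\end{proof}

\section{Physical measures}\label{sec:phys}

\subsection{The quotient map}

\begin{prop}\label{prop:acip}
For $a\in E$, the map $f$ has an absolutely continuous invariant probability measure $\nu$ such that
\begin{equation}\label{eq:Birk}
\frac1n\sum_{k<n}\psi(x_k)\to\int\psi\,d\nu\qquad\text{for Lebesgue almost every $x\in I$,}
\end{equation}
for every $\nu$-integrable Borel function $\psi:I\setminus\{0\}\to\R$. The function $\log|x|$ is $\nu$-integrable. The support of $\nu$ contains a neighborhood of $0$. It also contains an interval of length $\delta_1$, where $\delta_1>0$ is independent of $a$ and $\eps$.
\end{prop}

\begin{proof}
Call $j\ge1$ a \emph{hyperbolic time} for $x$ if $H_{j-k}(x_k)\le2\eta(j-k)$ for all $0\le k<j$. The other times in $[1,n]$ can be covered, working from the right, by disjoint intervals $(k,j]$ with $H_{j-k}(x_k)>2\eta(j-k)$. So if $H_n(x)\le\eta n$, at least half of the times in $[1,n]$ are hyperbolic.

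At a hyperbolic time $j$, Lemma~\ref{lem:out}(b) gives $|x_k||Df^{j-k}(x_k)|\ge\delta c_\delta e^{\lambda(j-k)/2}$ for all $k<j$. Hence $W(x,j)\le L$, where $L$ depends only on $\delta$. Put
\[
\varrho_j(x)=\frac{\theta}{L|Df^j(x)|}\le1,\qquad \delta_1=\frac\theta{2L}.
\]
By Lemma~\ref{lem:dist}, $f^j$ maps $I\cap B(x,\varrho_j(x))$ diffeomorphically, with distortion at most $4$, onto an interval of length at least $\delta_1$.

\emph{Existence.}
Let $T_j$ be the set of points for which $j$ is a hyperbolic time. For the points $x\in T_j$ with a given value of $f^jx$, the balls $B(x,\varrho_j(x)/2)$ are disjoint. It follows that $f^j_*(\Leb|T_j)\le(4L/\theta)\Leb$.

Let $\tilde\nu$ be a weak limit point of $n^{-1}\sum_{j=1}^nf^j_*\Leb$. By Theorem~\ref{thm:E}(c), $\liminf n^{-1}\sum_{j=1}^n\Leb T_j>0$, so $\tilde\nu$ has a nonzero absolutely continuous part. For $\delta'<\delta$, almost every orbit enters $(-\delta',\delta')$ with upper frequency at most $\eta/\log(1/\delta')$. Thus $\tilde\nu\{0\}=0$, and $\tilde\nu$ is invariant. Since $f_*$ preserves absolute continuity and total mass, the absolutely continuous part of $\tilde\nu$ is invariant too. Let $\nu$ be its normalization.

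\emph{Ergodicity.}
Let $Y$ have positive Lebesgue measure and satisfy $f(Y\setminus\{0\})\subset Y$. Choose a density point $x$ of $Y$ for which Theorem~\ref{thm:E}(c) holds. Along the hyperbolic times of $x$ we have $\varrho_j(x)\to0$. By bounded distortion, there are intervals of length at least $\delta_1$ in which the proportion of $Y$ tends to one. Passing to a limit, $Y$ contains almost all of some open interval $V$ of length $\delta_1$.

Some iterate of $V$ contains $0$. Otherwise $f^n|V$ would be monotone, so that $\int_V|Df^n|\le2$ for all $n$, contradicting Theorem~\ref{thm:E}(c) and Fatou's lemma. Hence $Y$ contains almost all of a neighborhood of $0$.

No two such sets $Y$ can be disjoint. So every set that is invariant under both images and preimages has zero or full Lebesgue measure. In particular $\nu$ is ergodic. The set where the convergence in~\eqref{eq:Birk} holds is invariant in this sense and has positive measure, so it has full measure. Taking $Y=\supp\nu$ gives the statements on the support. Finally, the Birkhoff averages of $|\log|x||$ are bounded almost everywhere by Theorem~\ref{thm:E}(c), so this function is $\nu$-integrable.
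\end{proof}

\subsection{The flow}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E$ from Theorem~\ref{thm:E}, fix $a\in E$, and drop $a$ from the notation. Part (a) has been proved. Every periodic orbit in $\Lambda$ meets $\Sigma$. Its multipliers are the multiplier of the quotient orbit and the $d-2$ multipliers along the contracting leaf. This proves (b).

\smallskip\noindent(c)
Let $\psi$ be continuous on $\Sigma$. The supremum and the infimum of $\psi\circ F^k$ on the leaf over $x$ are bounded Borel functions of $x$, and their difference tends to zero uniformly as $k\to\infty$. Apply~\eqref{eq:Birk} to these functions, for a countable dense set of $\psi$. We find a probability measure $\mu_F$ with $\pi_*\mu_F=\nu$ such that, for almost every $x$ and every $p\in\pi^{-1}(x)$, the empirical measures of the $F$-orbit of $p$ converge to $\mu_F$. This measure is invariant because $\mu_F(\Gamma)=0$. It is ergodic because $\mu_F$-almost every point is generic for it.

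For a continuous function $\psi$ on the manifold, set $\hat\psi(p)=\int_0^{\tau(p)}\psi(Z_tp)\,dt$. This is continuous off $\Gamma$ and bounded by a multiple of $1+|\log|\pi p||$, which is $\mu_F$-integrable. Define the ergodic flow-invariant measure $\mu$ by
\[
\int\psi\,d\mu=\int\hat\psi\,d\mu_F\Big/\int\tau\,d\mu_F .
\]
Applying~\eqref{eq:Birk} to the functions $|\log|x||\,1_{\{|x|<1/k\}}$, $k\ge1$, shows that $\hat\psi$ and $\tau$ are uniformly integrable with respect to the above empirical measures, for almost every $x$. So their Birkhoff averages converge to their integrals, and $p$ lies in the basin of $\mu$.

Since $\pi$ is a $C^1$ submersion and $F$ is a local diffeomorphism, the basin contains almost every point of $\Sigma$. Therefore it contains almost every point whose orbit meets $\Sigma$. The remaining points near $\Lambda$ lie in the stable manifold of $\sigma$, which has measure zero.

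We have $\|DF^n(p)\|\ge c|Df^n(\pi p)|$, so Theorem~\ref{thm:E}(c) and the integrability of $\tau$ give a positive Lyapunov exponent for $\mu$. Since $\supp\nu$ contains a neighborhood of $0$, the set $\supp\mu_F$ accumulates on $\Gamma$ from both sides. Hence $\supp\mu$ contains $\sigma$ and both separatrices.

\smallskip\noindent(d)
We first show that $\supp\nu\supset[v_+(a),v_-(a)]$ if $\eps$ is small. The images under $f$ of $(0,\delta_0)$ and $(-\delta_0,0)$ are intervals adjacent to $v_+(a)$ and $v_-(a)$. Their lengths are at least $2\zeta$, for some $\zeta\in(0,\delta_0)$ independent of $a$. Let
\[
K=[v_+(0)+\zeta,\ v_-(0)-\zeta]\supset U.
\]
Choose finitely many open intervals such that every interval of length $\delta_1$ in $I$ contains one of them. The $f_0$-iterates of each of these cover $K$. By compactness, and because iterates are local diffeomorphisms where defined, the same holds for $f_a$ when $a$ is small. By Proposition~\ref{prop:acip}, $\supp\nu$ then contains $K$ and $f(U\setminus\{0\})$. So it contains $[v_+(a),v_-(a)]$.

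Clearly $\supp\mu\subset\Lambda$. Conversely, let $z\in\Lambda$. Suppose first that the backward orbit of $z$ meets $\Sigma$ infinitely often, in points $q_0,q_1,\dots$ with $Fq_{k+1}=q_k$. By Remark~\ref{rmk:core}, $\pi q_k\in[v_+(a),v_-(a)]$. So the leaf through $q_k$ contains a point $q_k'\in\supp\mu_F$. The points $F^kq_k'$ belong to $\supp\mu_F$ and converge to $q_0$. Hence $z\in\supp\mu$.

Otherwise, the $\alpha$-limit set of $z$ is a compact invariant subset of $\Lambda$ that misses $\Int\Sigma$, so all of its orbits converge to $\sigma$. If it were larger than $\{\sigma\}$, it would contain a point of an unstable separatrix, by the local dynamics at a saddle. This is impossible because both separatrices meet $\Int\Sigma$. So $z$ lies in the unstable manifold of $\sigma$, which is contained in $\supp\mu$ by (c).

Thus $\Lambda=\supp\mu$, and $\Lambda$ is transitive because $\mu$ is ergodic.
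\end{proof}

\end{document}
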